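# Pointwise and global good reduction: removing the ramification bound, and its sharpness for K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a family of varieties over a $p$-adic field, all of whose fibres at integral points have good reduction, extends over a smooth model of the base. For cubic fourfolds and K3 surfaces this was known when $p>2$ and the ramification index satisfies $e\le p-1$. We remove both restrictions for cubic fourfolds, and more generally for hypersurfaces. For K3 surfaces we prove the result for every $p$ and every degree when $e\le p-1$, and for every $e$ away from supersingular reduction. We show that it fails over every field with $e\ge p>2$. We also treat hyperkähler and Calabi–Yau families.

## 1. Introduction

Let $p$ be any prime. Let $F/\mathbb Q_p$ be a finite extension with ring of integers $\mathcal O$, uniformizer $\varpi$, residue field $k$ and absolute ramification index $e$. Write $\bar{\mathcal O}$ for the ring of integers of $\bar F$ and $\bar k$ for its residue field. Let $\mathcal X$ be a connected smooth separated $\mathcal O$-scheme of finite type, with generic fibre $X$.

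A family $Y\to X$ is given by a morphism $f:X\to\mathcal N$ to a moduli stack over $\mathcal O$.

* It has **pointwise good reduction (PGR)** if, for every finite $K/F$ and every $y\in\mathcal X(\mathcal O_K)$, the point $f(y_K)$ extends to $\mathcal N(\mathcal O_K)$.
* It has **global good reduction (GGR)** if $f$ extends to $\mathcal X\to\mathcal N$.

Thus, as in [Ga], models must carry the given extra structure. Except on abelian schemes, a polarization means a fibrewise ample section of the relative Picard functor. A **lift** of $x\in\mathcal X(\bar k)$ is a point $y\in\mathcal X(\bar{\mathcal O})$ specializing to $x$. Under PGR, the fibre at $y$ has a reduction $\operatorname{red}(y)\in\mathcal N(\bar k)$.

### Previous results

Cadoret and Tamagawa [CT] asked whether PGR implies GGR. They proved it for curves, and for abelian schemes when $e\le p-1$.

Gatine [Ga, Theorem 1.1] proved it for cubic fourfolds and primitively polarized K3 surfaces when $p>2$ and $e\le p-1$. His section on K3 surfaces fixes a degree prime to $p$. Building on Raynaud–Ogus–Gabber and Vasiu–Zink [VZ], he gave counterexamples for abelian schemes of unspecified dimension when $e\ge p$. He left open the hyperkähler case, and whether the bound on $e$ is needed for cubic fourfolds and K3 surfaces.

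Gabber and Vasiu [GV, §1] list the related purity question for polarized K3 surfaces as open. Extension theorems for maps to Shimura varieties and period images at sufficiently large primes are proved in [BST].

### New results

**Theorem 1.** *PGR implies GGR for the following families.*

**(a)** *(All $p$, all $e$.) Smooth complete intersections of $c$ hypersurfaces of the same degree $\delta\ge2$ in $\mathbb P^N$, with $1\le c<N$. We exclude quadrics, plane cubics if $p=3$, and intersections of two quadrics with $N$ odd if $p=2$. In particular, there is no restriction for cubic fourfolds.*

**(b)** *(All $p$; $e\le p-1$.) Polarized K3 surfaces of any degree.*

**(c)** *(All $p$, all $e$.) Polarized K3 surfaces of any degree, provided each $x\in\mathcal X(\bar k)$ has a lift whose reduction is not supersingular.*

**(d)** *($p$ odd; $e\le p-1$.) Polarized hyperkähler varieties whose Beauville–Bogomolov lattice has discriminant prime to $p$, provided each $x\in\mathcal X(\bar k)$ has a lift whose reduction has the same Hodge numbers as the fibres of $Y$ and carries a nowhere degenerate $2$-form.*

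**(e)** *($en\le p-1$.) Polarized smooth $n$-folds with trivial canonical bundle and $H^1(\mathcal O)=0$, provided each $x\in\mathcal X(\bar k)$ has a lift whose reduction has the same Hodge numbers as the fibres of $Y$. This proviso is automatic if $e=1$, $p\ge n+2$ and the geometric fibres of $Y$ have torsion-free $\mathbb Z_p$-cohomology.*

The bound in (b) cannot be improved.

**Theorem 2.** *Let $p$ be odd and let $F$ be any $p$-adic field with $e\ge p$. There is a smooth $\mathcal O$-curve $\mathcal X$ whose generic fibre carries*

* *a principally polarized abelian surface, and*
* *for every $d\ge140000$, a primitively polarized K3 surface of degree $2d$,*

*each of which has PGR and extends over the complement of one closed point of $\mathcal X$. None of them has a smooth proper model over $\mathcal X$, even as an algebraic space without extra structure.*

So for $p$ odd and $d\ge140000$, PGR implies GGR for all K3 families of degree $2d$ over $F$ **if and only if** $e\le p-1$.

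The different behaviour of cubics and K3 surfaces has a general explanation. A **rational curve** in a separated Deligne–Mumford stack $\mathcal M/\mathcal O$ is a morphism $\mathbb P^1_{\bar k}\to\mathcal M$ inducing a nonconstant map to the coarse space.

**Theorem 3.** *Let $\mathcal M$ be a separated Deligne–Mumford stack of finite type over $\mathcal O$.*

1. *If $\mathcal M$ has no rational curve, then PGR implies GGR for maps to $\mathcal M$, over every finite extension of $F$.*
2. *If $\mathcal M$ is smooth and has a rational curve, then this implication fails over every finite extension of $F$ of sufficiently large ramification index.*

Parts (b), (d) and (e) of Theorem 1 follow from a criterion for families satisfying infinitesimal Torelli (Theorem 5.1). No Shimura varieties are used. We do not decide whether the bound in (b) is sharp for $p=2$ or in small degrees, nor whether the bounds in (d) and (e) are sharp in higher dimension.

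## 2. General reductions

Let $\mathcal N$ be an algebraic stack, locally of finite type over $\mathcal O$, with finite diagonal. Its Isom schemes are finite, which gives the following uniqueness property.

**(U)** If $\mathcal T$ is a normal noetherian scheme, an isomorphism between two morphisms $\mathcal T\to\mathcal N$ over a dense open subset extends uniquely to $\mathcal T$.

Hence $\operatorname{red}(y)$ is well defined, extensions are unique, and their existence can be checked étale locally. The Deligne–Mumford locus of $\mathcal N$ is open and contains $\mathcal N_F$.

We use a result of Kerz and Schmidt [KS, Proposition 4.1]. It says that a finite étale cover of a dense open subset of a regular, excellent, pure-dimensional scheme extends to an étale cover of the whole scheme, if it extends over the normalization of every curve meeting that open subset.

**Lemma 2.1.** *Let $\mathcal M$ be a separated Deligne–Mumford stack of finite type over $\mathcal O$, with coarse space $M$. Let $\mathcal T$ be a regular flat $\mathcal O$-scheme of finite type. Suppose $f:\mathcal T_F\to\mathcal M$ has PGR relative to $\mathcal T$, and $\mathcal T_F\to M$ extends to $\mathcal T$. Then $f$ extends to $\mathcal T$.*

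*Proof.* Étale base change on $M$ preserves the hypotheses, because $M$ is separated. By (U) and [AV, Lemma 2.2.3], we may therefore assume $\mathcal M=[U/G]$, with $G$ a finite group and $U$ finite over $M$. Then $f$ is a $G$-torsor $P\to\mathcal T_F$ with an equivariant map $P\to U$.

By PGR, the pullback of $P$ to the generic point of any $\mathcal O_K$-point of $\mathcal T$ is unramified. Apply Kerz–Schmidt to the local rings of $\mathcal T$ at closed points of the special fibre. The normalized curves in question are of the form $\operatorname{Spec}\mathcal O_K$, so $P$ extends to a $G$-torsor $\mathcal P\to\mathcal T$. Since $\mathcal P$ is normal and $U\to M$ is finite, $P\to U$ extends equivariantly to $\mathcal P$. ∎

### The graph

Let $f:X\to\mathcal N$ have PGR. Let $\mathcal M\subset\mathcal N$ be a quasi-compact Deligne–Mumford open substack containing $f(X)$. Let $M$ be its coarse space, and let $\bar M$ be a compactification of $M$ over $\mathcal O$ [CLO]. Let
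$$Z\subset\mathcal X\times_{\mathcal O}\bar M$$
be the schematic closure of the graph of $X\to M$. The map $Z\to\mathcal X$ is proper and birational, so its geometric fibres $Z_x$ are connected.

Each $y\in\mathcal X(\bar{\mathcal O})=Z(\bar{\mathcal O})$ has a specialization $z(y)\in\bar M(\bar k)$. As $Z$ is flat over $\mathcal O$, every $\bar k$-point of $Z$ lifts to $\bar{\mathcal O}$. Thus
$$Z_x(\bar k)=\{z(y): y\text{ lifts }x\}.\tag{2.1}$$
Properness of $\mathcal M\to M$ and (U) give
$$z(y)\in M\iff \operatorname{red}(y)\in\mathcal M,\tag{2.2}$$
and in that case $z(y)$ is the isomorphism class of $\operatorname{red}(y)$.

**Lemma 2.2.** *Let $f$ have PGR. Suppose that for each $x\in\mathcal X(\bar k)$, all lifts of $x$ have isomorphic reductions, lying in the Deligne–Mumford locus. Then $f$ has GGR.*

*Proof.* Fix $x$ and choose $\mathcal M$ to contain the common reduction. By (2.1) and (2.2), $Z_x$ is a single point, lying in $M$. By Zariski's main theorem, $Z\to\mathcal X$ is an isomorphism near $x$. So $X\to M$ extends to a neighbourhood of $x$. On this neighbourhood $f$ has PGR as a map to $\mathcal M$, by (2.2). Apply Lemma 2.1, and glue using (U). ∎

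The next lemma reduces the comparison of two lifts to the case of a relative curve, without increasing the ramification.

**Lemma 2.3.** *Let $s$ and $y$ be lifts of $x$, with $s$ defined over an unramified extension of $F$. There are a smooth $\mathcal O$-curve $\mathcal C$, a morphism $\mathcal C\to\mathcal X$, and two lifts of one point of $\mathcal C(\bar k)$ that map to $s$ and $y$.*

*Proof.* Let both points be defined over $K$. Let $K_0/F$ be the maximal unramified subextension of $K/F$, so that $\mathcal O_K=\mathcal O_{K_0}[\varpi_K]$. Choose a neighbourhood $\mathcal X_1$ of $x$ in $\mathcal X_{\mathcal O_{K_0}}$ and an étale map $\mathcal X_1\to\mathbb A^n$ sending $s$ to $0$.

The coordinates of $y$ have the form $\gamma_j(\varpi_K)$ with $\gamma_j\in t\,\mathcal O_{K_0}[t]$. Take $\mathcal C=\mathbb A^1\times_{\gamma,\mathbb A^n}\mathcal X_1$, with the points $(0,s)$ and $(\varpi_K,y)$. ∎

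Such an $s$ always exists, by smoothness. PGR is preserved by pullback to $\mathcal C$, which we may take to be connected.

## 3. Arbitrary ramification

**Proposition 3.1.** *Let $\mathcal M$ be a separated Deligne–Mumford stack of finite type, and let $f:X\to\mathcal M$ have PGR. The reductions of two lifts of the same $x$ are isomorphic, or are joined by a chain of rational curves in $\mathcal M$.*

*Proof.* Compare each lift with an unramified one. By Lemma 2.3 we may assume that $\mathcal X$ is a relative curve. Form the graph $Z$ with $\mathcal N=\mathcal M$. By (2.1) and (2.2), $Z$ maps into $M$.

The map $Z\to\mathcal X$ is a modification of a regular surface, and is an isomorphism outside finitely many closed points of the special fibre. It is therefore dominated by a sequence $\tilde{\mathcal X}\to\mathcal X$ of blow-ups at closed points of the special fibres. By Lemma 2.1, $f$ extends to the regular scheme $\tilde{\mathcal X}$. The geometric fibre $\tilde{\mathcal X}_x$ is a point or a connected union of projective lines, and both lifts specialize into it. ∎

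**Proof of Theorem 3(1).** Combine Proposition 3.1 and Lemma 2.2. The hypothesis is unchanged by extending $F$. ∎

**Proof of Theorem 1(a).** The moduli stack is $[H/\mathrm{PGL}_{N+1}]$, where $H$ is the Hilbert scheme of smooth complete intersections of the given type. Benoist proves that, outside the excluded cases, it is separated and Deligne–Mumford [Be1, Théorèmes 1.6, 1.7]. He also proves that its coarse space is affine when the degrees are equal [Be2, Théorème 1.1]. So it has no rational curve, and Theorem 3(1) applies. ∎

The stack $\mathcal M_{2d}$ of polarized K3 surfaces of degree $2d$ is separated, Deligne–Mumford and of finite type over $\mathbb Z$ [Ri, Theorem 4.3.3]. Its relative tangent spaces embed in $H^1(T)$, since $H^1(\mathcal O)=0$. The following lemma is in the spirit of known results on height strata. We give a proof valid for all $p$ and $d$.

**Lemma 3.2.** *Every rational curve $c$ in $\mathcal M_{2d}$ parametrizes only supersingular surfaces.*

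*Proof.* If $dc=0$, then $c$ factors through relative Frobenius, as one checks on an étale groupoid presenting the stack. This can happen only finitely many times, so we may assume $dc\ne0$.

The relative $H^2_{\rm crys}$ gives a vector bundle with connection on the formal projective line over $W(\bar k)$. It algebraizes, and becomes trivial after inverting $p$. So the Newton polygon, and hence the height $h$, is constant.

Suppose $h<\infty$, and write $\mathcal H^{a,b}$ for the Hodge bundles. The formal Brauer group [AM] has Lie algebra $\mathcal H^{0,2}$. The leading coefficient of its multiplication by $p$ trivializes $(\mathcal H^{0,2})^{\otimes(1-p^h)}$. Hence $\mathcal H^{0,2}$ and its dual $\mathcal H^{2,0}$ are trivial.

The Hodge and conjugate filtrations of $\mathcal H^2_{\rm dR}$ therefore have graded pieces $\mathcal O,\mathcal H^{1,1},\mathcal O$ and $\mathcal O,\mathrm{Fr}^*\mathcal H^{1,1},\mathcal O$. As $\mathcal O(-1)$ has no cohomology,
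$$h^0(\mathcal H^{1,1}(-1))=h^0(\mathcal H^2_{\rm dR}(-1))=h^0\big((\mathrm{Fr}^*\mathcal H^{1,1})(-1)\big).$$
Write $\mathcal H^{1,1}=\bigoplus\mathcal O(n_j)$. The equality reads $\sum\max(n_j,0)=p\sum\max(n_j,0)$, so all $n_j\le0$. The Kodaira–Spencer map $\mathcal O(2)\to\mathcal H^{1,1}\otimes(\mathcal H^{2,0})^{-1}$ thus vanishes. This contradicts $dc\neq0$. ∎

**Proof of Theorem 1(c).** No rational curve passes through a non-supersingular point. By Proposition 3.1, all lifts of each $x$ have isomorphic reductions. Apply Lemma 2.2. ∎

## 4. Crystalline local systems in low ramification

### Two freeness lemmas

Let $\mathfrak S=W(\bar k)[[u,t]]$, and let $\varphi$ be a continuous lift of Frobenius on $\mathfrak S$. It is finite and flat. Let $E(u)$ be an Eisenstein polynomial of degree $e$.

Let $\mathfrak M$ be a finite reflexive $\mathfrak S$-module with an isomorphism $\varphi^*\mathfrak M[1/E]\cong\mathfrak M[1/E]$. The module $\mathfrak M$ is locally free on the punctured spectrum $U$ of $\mathfrak S$. Over the discrete valuation ring $\mathfrak S_{(E)}$ there is a basis $(m_j)$ of $\mathfrak M$ such that $(E^{w_j}m_j)$ is a basis of $\varphi^*\mathfrak M$. We call the integers $w_j$ the **weights**.

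The first lemma is a variant of arguments in [VZ]. For $er<p-1$, compare also [DLMS].

**Lemma 4.1.** *If the weights lie in an interval of length $r$, and $er\le p-1$, then $\mathfrak M$ is free.*

*Proof.* By reflexivity, $E^{a+r}\mathfrak M\subset\varphi^*\mathfrak M\subset E^a\mathfrak M$ for some $a$. So multiplication by $E^r$ on $\varphi^*\mathfrak M$ factors through $\mathfrak M$.

The module $\mathfrak M$ has projective dimension at most $1$. It is therefore enough to show that the finite length module $Q=\operatorname{Ext}^1_{\mathfrak S}(\mathfrak M,\mathfrak S)$ vanishes. Put $J=\operatorname{Ann}Q$. By flatness, $\operatorname{Ext}^1(\varphi^*\mathfrak M,\mathfrak S)=\varphi^*Q$ has annihilator $\varphi(J)\mathfrak S$. Multiplication by $E^r$ on it factors through $Q$. Hence
$$E^rJ\subset\varphi(J)\mathfrak S.$$

Suppose $Q\ne0$. The image of $J$ in $\mathfrak S/(p,u)=\bar k[[t]]$ is then $(t^b)$ for some integer $b\ge1$. Thus $J\subset(p,u,t^b)$ and $\varphi(J)\subset(p,u^p,t^{pb})$.

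Choose $j\in J$ with $j\equiv t^b \bmod (p,u)$. Modulo $p$, the series $E^rj$ contains the monomial $u^{er}t^b$. This monomial is not in $(u^p,t^{pb})$, because $er<p$ and $b<pb$. This is a contradiction. ∎

For K3 surfaces, Lemma 4.1 would require $2e\le p-1$. A module version of the Kuga–Satake construction removes the factor $2$.

**Lemma 4.2.** *Suppose $e\le p-1$ and the weights are $-1,0,\dots,0,1$. Suppose $\mathfrak M$ carries a quadratic form $q$ whose bilinear form $\langle\ ,\ \rangle$ is perfect on $U$, and for which $\varphi^*\mathfrak M[1/E]\cong\mathfrak M[1/E]$ is an isometry. Then $\mathfrak M$ is free.*

*Proof.* If the rank is odd, then $p$ is odd, and we add a trivial summand of rank one. So assume the rank is $2\nu$.

The Clifford algebra $\mathrm{Cl}(\mathfrak M|_U)$ is an Azumaya algebra. We have $\operatorname{Br}(U)=\operatorname{Br}(\mathfrak S)=0$, by Gabber's purity theorem in dimension three (see [Ce]). Hence
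$$\mathrm{Cl}(\mathfrak M|_U)=\mathcal End(\mathfrak N|_U)$$
for a finite reflexive module $\mathfrak N$. The isometry induces an isomorphism of Clifford algebras over $\mathfrak S[1/E]$. Since $\operatorname{Pic}\mathfrak S[1/E]=0$, it comes from an isomorphism $\varphi^*\mathfrak N[1/E]\cong\mathfrak N[1/E]$.

To find the weights of $\mathfrak N$, localize at $(E)$. There $\varphi^*\mathfrak M$ is generated by $L=\mathfrak M\cap\varphi^*\mathfrak M$ and one vector $w$ with $Ew\in\mathfrak M$. In the Clifford algebra,
$$w^2=q(w),\qquad lw=-wl+\langle l,w\rangle\quad(l\in L).$$
The scalars here are integral, because $l,w\in\varphi^*\mathfrak M$. So the lattice $\mathfrak N+w\mathfrak N$ is stable under $\mathrm{Cl}(\varphi^*\mathfrak M)=\operatorname{End}(\varphi^*\mathfrak N)$. It therefore equals $E^a\varphi^*\mathfrak N$ for some $a$. It also lies between $\mathfrak N$ and $E^{-1}\mathfrak N$. Thus the weights of $\mathfrak N$ lie in an interval of length $1$, and $\mathfrak N$ is free over $\mathfrak S$ by Lemma 4.1.

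The quadratic bundle $\mathfrak M|_U$ corresponds to a torsor under the split orthogonal group $\mathrm O_{2\nu}$. This is the closed subgroup of $\operatorname{Aut}(\mathrm{Cl})=\mathrm{PGL}_{2^\nu}$ that stabilizes the quadratic module. We have shown that the induced $\mathrm{PGL}_{2^\nu}$-torsor is trivial. So our torsor is pulled back along a morphism
$$U\to \mathrm{PGL}_{2^\nu}/\mathrm O_{2\nu}.$$
The group $\mathrm O_{2\nu}$ is an extension of $\mathbb Z/2$ by a reductive group scheme, also when $p=2$. The quotient is therefore affine [Al, Theorems 9.4.1, 9.7.6], and the morphism extends to $\operatorname{Spec}\mathfrak S$. Thus $\mathfrak M|_U$ extends to a vector bundle, which equals $\mathfrak M$ by reflexivity. ∎

### Prismatic input

We use the following results for a smooth $p$-adic formal scheme $\mathfrak X$ over the ring of integers of a $p$-adic field.

**(P1)** A $\mathbb Z_p$-local system on $\mathfrak X_\eta$ that is crystalline at every classical point is crystalline [GY, Theorem 1.1].

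**(P2)** Étale realization is an equivalence from analytic prismatic $F$-crystals on $\mathfrak X$ to crystalline $\mathbb Z_p$-local systems on $\mathfrak X_\eta$. An analytic crystal assigns to a prism $(A,I)$ a vector bundle on $\operatorname{Spec}A\setminus V(p,I)$. Prismatic $F$-crystals in vector bundles form a full subcategory [GR, Theorem A and §1]; see also [DLMS].

**(P3)** For $g:\mathfrak Y\to\mathfrak X$ smooth and proper, relative prismatic cohomology is an $F$-crystal in perfect complexes. Its étale and crystalline realizations compute $Rg_{\eta*}\mathbb Z_p$ and relative crystalline cohomology [GR, §1]. The realization functors commute with pullback.

**(P4)** Over the ring of integers itself, the elementary divisors at $E$ of the Frobenius of the Breuil–Kisin module are given by the Hodge–Tate weights, up to a sign convention [Ki], [BS2].

**Proposition 4.3.** *Let $\mathfrak X=\operatorname{Spf}R$ be connected and étale over $\operatorname{Spf}\mathcal O\langle T^{\pm1}\rangle$. Let $\mathbb L$ be a crystalline $\mathbb Z_p$-local system on $\mathfrak X_\eta$. Assume one of the following.*

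1. *The Hodge–Tate weights lie in an interval of length $r$, with $er\le p-1$.*
2. *$e\le p-1$, and a Tate twist of $\mathbb L$ has Hodge–Tate weights $-1,0,\dots,0,1$ and carries a $\mathbb Z_p$-valued quadratic form with perfect bilinear form.*

*Then $\mathbb L$ is the étale realization of a prismatic $F$-crystal in vector bundles.*

*Proof.* The conclusion is invariant under Tate twists, so in case 2 we replace $\mathbb L$ by its twist. Let $\mathcal E$ be the analytic crystal given by (P2).

Write $R=R_0\otimes_{W(k)}\mathcal O$, with $R_0$ formally étale over $W(k)\langle T^{\pm1}\rangle$. Consider the prism $(\mathfrak S_R,E)$, where $\mathfrak S_R=R_0[[u]]$, $\varphi(T)=T^p$, $\varphi(u)=u^p$, and $E$ is the minimal polynomial of $\varpi$ over $W(k)$. The sections of $\mathcal E$ on $\operatorname{Spec}\mathfrak S_R\setminus V(p,E)$ form a finite reflexive module $\mathfrak M_R$.

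The elementary divisors of Frobenius at the generic point of $V(E)=\operatorname{Spec}R$ persist on a dense open subset of $V(E)$. The Teichmüller lifts of closed points give maps of prisms $\mathfrak S_R\to W(k')[[u]]$, and the resulting points of $\operatorname{Spec}R[1/p]$ are Zariski dense. By (P4), the weights of $\mathfrak M_R$ are therefore the Hodge–Tate weights, up to sign.

In case 2, full faithfulness turns the quadratic form, a section of $\operatorname{Sym}^2\mathbb L^\vee$, into a Frobenius-invariant quadratic form on $\mathfrak M_R$. Its bilinear form is perfect off $V(p,E)$, which has codimension two. So it is perfect wherever $\mathfrak M_R$ is locally free.

Every maximal ideal of $\mathfrak S_R$ contains $(p,u)$, and the completed strict henselization there is isomorphic to $W(\bar k)[[u,t]]$. Lemmas 4.1 and 4.2 show that $\mathfrak M_R$ is projective.

Finally, $\mathfrak S_R$ covers the final object of the prismatic topos, and the terms of its Čech nerve are flat over it through each coprojection [DLMS, §3]. Taking sections off $V(p,E)$ commutes with flat base change. So the descent datum of $\mathcal E$ extends to $\mathfrak M_R$, and defines the required crystal. ∎

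## 5. A Torelli criterion

Let $\mathcal N$ be as in §2. Let $g:\mathcal Y\to\mathcal N$ be smooth and proper, and projective smooth-locally on $\mathcal N$. Let $f:X\to\mathcal N$ have PGR, and let $h^{a,b}$ be the Hodge numbers of the fibres over $X$. Fix $i$, and let $\mathbb L$ be $f^*R^ig_*\mathbb Z_p$ modulo torsion.

Call $m\in\mathcal N(\bar k)$ a **Torelli point** if:

* $m$ has no infinitesimal automorphisms;
* $\dim H^b(\mathcal Y_m,\Omega^a)=h^{a,b}$ for all $a,b$;
* cup product with the Kodaira–Spencer class gives an injection
$$T_m\mathcal N_{\bar k}\hookrightarrow\bigoplus_{a+b=i}\operatorname{Hom}\big(H^b(\mathcal Y_m,\Omega^a),H^{b+1}(\mathcal Y_m,\Omega^{a-1})\big).$$

**Theorem 5.1.** *Suppose each $x\in\mathcal X(\bar k)$ has a lift whose reduction is a Torelli point. Assume one of the following.*

1. *The integers $a$ with $h^{a,i-a}\neq0$ lie in an interval of length $r$, with $er\le p-1$.*
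2. *$e\le p-1$, $i=2$, $h^{2,0}=1$, and $\mathbb L(1)$ carries a $\mathbb Z_p$-valued quadratic form with perfect bilinear form.*

*Then $f$ has GGR.*

*Proof.* By Lemma 2.2, it suffices to show the following: if one lift of $x$ reduces to a Torelli point $m$, then every lift of $x$ reduces to $m$. Applying Lemma 2.3 twice, we may assume for this statement that $\mathcal X$ is a relative curve.

Replace $\mathcal N$ by the reduced closure of $f(X)$. The point $m$ remains a Torelli point. Form the graph $Z$ using an open substack $\mathcal M$ containing $m$. Suppose some lift of $x$ has a different reduction. Since $Z_x$ is connected, $m$ is then not an isolated point of $Z_x$. We derive a contradiction.

**Step 1: a neighbourhood of Torelli points.** By semicontinuity, the Hodge numbers are at least $h^{a,b}$ on all of $\mathcal N$, and at most $h^{a,b}$ near $m$. Choose an affine étale neighbourhood $\mathcal U\to\mathcal M$ of $m$ on which they are constant and $g$ is projective.

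As $\mathcal U$ is reduced, the Hodge sheaves $\mathcal H^{a,b}$ are locally free and commute with base change. The injectivity condition at a point says that the dual Kodaira–Spencer map
$$\bigoplus_{a+b=i}\mathcal H^{a,b}\otimes(\mathcal H^{a-1,b+1})^\vee\longrightarrow\Omega^1_{\mathcal U/\mathcal O}$$
is surjective there. After shrinking, every point of $\mathcal U(\bar k)$ is therefore a Torelli point.

**Step 2: a curve contracted in $\mathcal X$ but not in $\mathcal U$.** The scheme $X'=X\times_{\mathcal M}\mathcal U$ is étale over $X$ and finite over $X\times_{\mathcal O}\mathcal U$. Let $Z'$ be the normalization of $\mathcal X\times_{\mathcal O}\mathcal U$ in $X'$. It is a flat $\mathcal O$-curve, finite over $\mathcal X\times_{\mathcal O}\mathcal U$.

Infinitely many points of $Z_x$ lie in the open image of $\mathcal U$ in $M$. By (2.1) and (2.2), each is $\operatorname{red}(y)$ for a lift $y$ of $x$. Since $\mathcal U\to\mathcal M$ is étale, each such $y$ lifts to $Z'(\bar{\mathcal O})$. Hence the fibre of $Z'$ over $x$ is infinite, and contains a component of the special fibre.

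By the reduced fibre theorem [BLR], there is a finite $K/F$ such that the normalization of $Z'_{\mathcal O_K}$ is smooth over $\mathcal O_K$ at the generic points of its special fibre. We obtain a smooth affine $\mathcal O_K$-curve $\mathcal V$, with irreducible special fibre $V$, and morphisms
$$h:\mathcal V\to\mathcal X,\qquad \mathcal V\to\mathcal U.$$
They induce the same map $\mathcal V_K\to\mathcal M$. The first contracts $V$ to the closed point under $x$. The second is quasi-finite on $V$. We may assume that $\mathcal V$ is étale over $\mathbb G_m$.

**Step 3: the crystal on $V$ is constant.** By PGR and the crystalline comparison theorem, $\mathbb L$ is crystalline at every classical point of $\hat{\mathcal X}_\eta$. By (P1) and Proposition 4.3, on an open formal neighbourhood of $x$ it comes from a prismatic $F$-crystal $\mathcal E$ in vector bundles.

Let $\mathcal K$ be the relative prismatic cohomology of the family on $\hat{\mathcal V}$ pulled back from $\mathcal U$. Evaluate it on the Breuil–Kisin prism of $\hat{\mathcal V}$, which is a regular domain. By (P3), the generic rank of its $j$-th cohomology is the Betti number $\sum_{a+b=j}h^{a,b}$. By the Hodge–Tate comparison [BS1, Theorem 1.8], the $j$-th cohomology of its derived fibre at any maximal ideal has dimension at most this number.

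By semicontinuity, all these dimensions are constant. So the cohomology modules of $\mathcal K$ are locally free and commute with base change. In particular, $\mathcal H^i(\mathcal K)$ is an $F$-crystal in vector bundles with étale realization $h^*\mathbb L$. By (P2),
$$\mathcal H^i(\mathcal K)\cong h^*\mathcal E.$$
Take crystalline realizations on $V$. As $h|_V$ factors through a point, the relative $H^i_{\rm crys}$ of the family on $V$ is a constant crystal.

**Step 4: contradiction with Torelli.** Pass to a component of $V_{\bar k}$. After shrinking, factor $V\to\mathcal U_{\bar k}$ as an $n$-fold relative Frobenius $V\to V_1$, followed by an unramified map $V_1\to\mathcal U_{\bar k}$.

Let $\operatorname{Spf}A$ be a smooth lift of $V_1$ over $W=W(\bar k)$. Choose a Frobenius lift $\phi$ on $A$, extending $\sigma$ on $W$. Let $(H,\nabla,\Phi)$ be the relative $H^i_{\rm crys}$ on $V_1$, evaluated on $A$. Step 3 says that $\phi^{n*}H$ has a horizontal basis. Since $\phi$ is faithfully flat, $H$ is locally free.

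The map $\Phi^n$ is a horizontal isomorphism after inverting $p$. Hence $H[1/p]=D\otimes_WA$, where $D$ is the space of horizontal sections of $H[1/p]$. It follows that $\phi^{n*}H=\sigma^{n*}\Lambda\otimes_WA$ for some lattice $\Lambda\subset D$. Faithful flatness gives $H=\Lambda\otimes_WA$. The horizontal map $\Phi$ preserves $\Lambda$. So $H$ is a constant $F$-crystal.

In each degree, the Hodge numbers of each closed fibre sum to the Betti number. Its crystalline cohomology is therefore torsion-free, and its Hodge–de Rham spectral sequence degenerates. By the Mazur–Ogus theorem [BO, Theorem 8.26], the $a$-th step of its Hodge filtration is the image of $\Phi^{-1}(p^a\Lambda)$ in $\Lambda/p$. This does not depend on the point of $V_1$.

So the Hodge filtration on $V_1$ is horizontal. The graded pieces of the Gauss–Manin connection are given by cup product with the Kodaira–Spencer class [Ka, 1.4.1.7], and they vanish. This is impossible, because $V_1\to\mathcal U_{\bar k}$ is unramified and all points of $\mathcal U(\bar k)$ are Torelli points. ∎

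### Proof of Theorem 1(b), (d), (e)

Polarized smooth proper geometrically connected varieties form an algebraic stack, locally of finite type, with affine diagonal. Let $\mathcal N$ be the reduced closure of the image of $X$ in it.

By semicontinuity, every variety in $\mathcal N$ has a nonzero canonical form, so it is not ruled. The Matsusaka–Mumford theorem [MM] then shows that the diagonal of $\mathcal N$ is proper, hence finite.

A point $(Y_0,\xi_0)$ with $H^0(T_{Y_0})=H^1(\mathcal O_{Y_0})=0$ has no infinitesimal automorphisms, and its tangent space embeds in $H^1(T_{Y_0})$.

**(b) and (d).** Take $i=2$. Let $Y_0$ be a reduction as in (d), or any reduction in case (b). It has the required Hodge numbers, and a $2$-form identifies $T_{Y_0}$ with $\Omega^1_{Y_0}$. Hence $H^0(T_{Y_0})=H^1(\mathcal O_{Y_0})=0$, and
$$H^1(T_{Y_0})\to\operatorname{Hom}\big(H^0(\Omega^2),H^1(\Omega^1)\big)$$
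is injective. So $Y_0$ is a Torelli point.

For K3 surfaces, equip $\mathbb L(1)$ with $q(\alpha)=\alpha^2/2$. This is integral and its bilinear form is perfect for every $p$, because the K3 lattice is even and unimodular. We use all of $H^2$, so the degree of the polarization plays no role.

For hyperkähler varieties of dimension $2l$, take the Beauville–Bogomolov form $q$. Monodromy preserves $\int\alpha^{2l}$, which is a nonzero constant times $q(\alpha)^l$. It also fixes the polarization, on which $q$ is nonzero. So it preserves $q$. In both cases Theorem 5.1(2) applies.

**(e).** Take $i=r=n$. The reduction $Y_0$ has trivial canonical bundle, so $T_{Y_0}\cong\Omega^{n-1}_{Y_0}$. This gives the required injectivity. Hodge symmetry and Serre duality in characteristic zero give $h^{n-1,0}=h^{0,1}=0$. Hence $H^0(T_{Y_0})=H^1(\mathcal O_{Y_0})=0$, and Theorem 5.1(1) applies.

For the last assertion of (e), choose an unramified lift, with fibre $Y_y$ and reduction $Y_0$. Fontaine–Messing [FM] gives
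$$\dim H^j_{\rm dR}(Y_0)=\dim H^j_{\text{ét}}(Y_{y,\bar F},\mathbb F_p)\qquad(j\le p-2).$$
By torsion-freeness the right side is the Betti number. As $n\le p-2$, Poincaré duality gives the equality in all degrees. The Hodge–de Rham spectral sequence of $Y_0$ degenerates by Deligne–Illusie [DI]. Semicontinuity now forces equality of every Hodge number. ∎

## 6. Counterexamples

We turn a rational curve into a family on the blow-up of a smooth $\mathcal O$-curve. Write $(s_0:s_1)$ for the coordinates on $\mathbb P^1$.

**Proposition 6.1.** *Let $F_0\subset F$ be a $p$-adic field, with ring of integers $\mathcal O_0$ and uniformizer $\pi_0$. Let $\mathcal M$ be a smooth separated Deligne–Mumford stack of finite type over $\mathcal O_0$, and let $c:\mathbb P^1_{\bar k}\to\mathcal M$ be a morphism. Put $\mathcal T=c^*T_{\mathcal M/\mathcal O_0}$. Let $o\in H^1(\mathcal T)$ be the obstruction to lifting $c$ to the projective line over $\mathcal O_0^{\rm ur}/\pi_0^2$.*

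*Suppose that, for some integer $m$ with $1\le m\le e(F/F_0)$,*
$$s_0^m\,o=0\ \text{ in }H^1(\mathcal T(m)),\qquad H^1(\mathcal T(n))=0\ \text{ for all }n\ge2m.$$
*Then there are a smooth $\mathcal O$-curve $\mathcal X$, a blow-up $\tilde{\mathcal X}\to\mathcal X$ at one closed point of the special fibre, and a morphism $\tilde{\mathcal X}\to\mathcal M$ restricting to $c$ on the geometric exceptional curve.*

*Proof.* Choose a finite unramified extension $\mathcal O'/\mathcal O$ such that $c$ is defined over its residue field $k'$. Let $\mathcal O_0'\subset\mathcal O'$ be the unramified extension of $\mathcal O_0$ with residue field $k'$.

Let $B$ be the blow-up of $\operatorname{Spec}\mathcal O'[[t]]$ at $(\varpi,t)$. Let $I$ be the exceptional ideal, and put $B_n=V(I^n)$. The morphism
$$\rho=(\varpi:t):B\to\mathbb P^1_{\mathcal O_0'}$$
satisfies $\rho^*\mathcal O(1)=I$, with $s_0$ corresponding to $\varpi$. It identifies $B_1$ with $\mathbb P^1_{k'}$.

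Write $\pi_0=b\varpi^m$ with $b\in\mathcal O$. Then $\rho$ maps the square-zero thickening $B_m\subset B_{2m}$ to the thickening $\mathbb P^1_{k'}\subset\mathbb P^1_{\mathcal O'_0/\pi_0^2}$. By functoriality, the obstruction to extending $c\circ\rho$ from $B_m$ to $B_{2m}$ is the image of $o$ under the map induced by
$$\mathcal O_{\mathbb P^1_{k'}}\to\rho_*(I^m/I^{2m}),\qquad1\mapsto b\varpi^m.$$
Since $I^m/I^{2m}=\rho^*\mathcal O(m)|_{B_m}$, this map factors through $s_0^m:\mathcal O\to\mathcal O(m)$. So the obstruction vanishes.

For $n\ge2m$, the obstruction to extending from $B_n$ to $B_{n+1}$ lies in $H^1(\mathcal T(n))=0$. We obtain compatible maps $B_n\to\mathcal M$ for all $n$. They come from a morphism $B\to\mathcal M$, by Grothendieck's existence theorem and Tannaka duality [HR, Theorem 1.1].

Let $R^h$ be the henselization of $\mathcal O'[t]$ at $(\varpi,t)$, and let $B^h$ be its blow-up. The functor sending an $R^h$-algebra $A$ to the set of isomorphism classes of maps $B^h\otimes_{R^h}A\to\mathcal M$ commutes with filtered colimits. Artin approximation [Ar, Theorem 1.12] gives a map $B^h\to\mathcal M$ that is still $c$ on $B_1$. Spread it out over an étale neighbourhood $\mathcal X$ of $(\varpi,t)$ in $\mathbb A^1_{\mathcal O'}$. ∎

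The resulting map $X\to\mathcal M$ has PGR, because every $\mathcal O_K$-point of $\mathcal X$ lifts to $\tilde{\mathcal X}$.

**Proof of Theorem 3(2).** Take the field of definition of $\mathcal M$ as $F_0$. For a rational curve $c$, choose $m\geq 1$ with $H^1(\mathcal T(n))=0$ for all $n\ge m$. Proposition 6.1 applies over every extension with relative ramification index at least $m$. If the resulting map extended to $\mathcal X$, then $c$ would be constant, by (U). ∎

### The Moret-Bailly pencil

Let $p$ be odd and let $A_1$ be a supersingular elliptic curve over $\bar k$. Let $\mathbb P^1$ parametrize the lines in $\operatorname{Lie}(A_1^2)$. Let $A\to\mathbb P^1$ be the quotient of $A_1^2\times\mathbb P^1$ by the height one subgroup whose Lie algebra is the tautological line. Moret-Bailly [MB] shows that $A$ has a principal polarization and that
$$\operatorname{Lie}A\cong\mathcal O(1)\oplus\mathcal O(-p).$$

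Since $\mathbb P^1$ is simply connected, we can choose a full level $2$ structure. This gives $c:\mathbb P^1\to\mathcal M$, where $\mathcal M/\mathbb Z_p$ is the smooth stack of principally polarized abelian surfaces with level $2$ structure. The bundle $\mathcal T$ is the symmetric direct summand of
$$\mathcal G=\operatorname{Lie}A^\vee\otimes\operatorname{Lie}A\cong\mathcal O(2)\oplus\mathcal O(1-p)^{2}\oplus\mathcal O(-2p).$$
Thus $H^1(\mathcal T(n))=0$ for $n\ge2p-1$. This alone gives counterexamples for $e\ge 2p-1$. The next lemma brings the bound down to $p$.

**Lemma 6.2.** *For this curve, $s_0^p\,o=0$.*

*Proof.* View $o$ in $H^1(\mathcal G)$. There it is the obstruction to lifting the unpolarized abelian scheme $A$ to $\mathbb P^1_{W_2(\bar k)}$.

The subbundle $\mathcal G'=\mathcal O(2)\oplus\mathcal O(1-p)^2$ is a step of the Harder–Narasimhan filtration, and $H^1(\mathcal G'(p))=0$. So it suffices to show $s_0^p\bar o=0$, where $\bar o$ is the image of $o$ in
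$$H^1(\mathcal G/\mathcal G')=H^1(\mathcal O(-2p))=\bigoplus_{\substack{i+j=2p\\ i,j\ge1}}\bar k\,s_0^{-i}s_1^{-j}.$$

An element $\gamma\in\mathrm{GL}_2(\operatorname{End}A_1)$ induces an automorphism $\bar\gamma$ of $\mathbb P^1$ and an isomorphism $A\cong\bar\gamma^*A$. As $\bar\gamma$ lifts to $\mathbb P^1_{W_2(\bar k)}$, this isomorphism carries $o$ to $\bar\gamma^*o$. The induced isomorphism on the line bundle $\mathcal G/\mathcal G'$ agrees with the standard one up to a scalar. Hence the subspace $\bar k\,\bar o$ is stable under the standard action of $\bar\gamma$.

The image of $\operatorname{End}A_1$ in $\operatorname{End}(\operatorname{Lie}A_1)$ is $\mathbb F_{p^2}$. Using elementary matrices, we see that $\bar k\,\bar o$ is stable under $\mathrm{SL}_2(\mathbb F_{p^2})$. This group is generated by elements of order $p$, so it has no nontrivial character with values in $\bar k^\times$. It therefore fixes $\bar o$.

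The element $\operatorname{diag}(\zeta,\zeta^{-1})$ multiplies $s_0^{-i}s_1^{-j}$ by $\zeta^{\pm(i-j)}$, and $|i-j|\le2p-2<p^2-1$. So $\bar o$ is a multiple of $s_0^{-p}s_1^{-p}$. This Čech class is killed by $s_0^p$. ∎

### Proof of Theorem 2

Apply Proposition 6.1 with $F_0=\mathbb Q_p$ and $m=p$. We get a principally polarized abelian surface $\mathcal A\to\tilde{\mathcal X}$ with constant $2$-torsion, restricting to $A$ on the exceptional curve.

**The K3 family.** Blow up $\mathcal A[2]$ and divide by $\pm1$. Since $p$ is odd, this gives a smooth family of Kummer surfaces. Let $D_1,\dots,D_{16}$ be the exceptional divisors and $C_1,\dots,C_{16}$ their images. Number them so that the first eight correspond to a hyperplane in $\mathcal A[2]\cong\mathbb F_2^4$.

Let $\Theta$ be the fibrewise class of the principal polarization. The pullback of the Poincaré bundle along the graph of the polarization has class $2\Theta$. Its natural linearization under $-1$ is trivial along $\mathcal A[2]$, so it descends to a line bundle $H$ on the Kummer family. We have $H^2=4$, $H\cdot C_j=0$ and $C_j^2=-2$.

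We use classes of the kind considered by Debarre and Macrì [DM]:
$$\xi=aH-\sum_j a_jC_j,\qquad \xi^2=2\Big(2a^2-\sum_j a_j^2\Big).$$
Given $d\ge140000$, let $a$ be the least positive integer with $\mu:=2a^2-d-14\ge34$. Then $a\ge265$ and $\mu<4a+32$.

Put $a_1=2$ and $a_2=\dots=a_{11}=1$. Every integer at least $34$ is a sum of five positive squares, so we can choose $a_{12},\dots,a_{16}\ge1$ whose squares sum to $\mu$. Then $\xi^2=2d$, and
$$3\sum_j a_j\le 3\big(12+\sqrt{5(4a+32)}\big)<a.$$

*Ampleness.* On each blown-up abelian surface, the pullback of $\xi$ is numerically twice
$$a\Theta-\sum a_jD_j=\Big(a-3\sum a_j\Big)\Theta+\sum a_j(3\Theta-D_j).$$
Each $3\Theta-D_j$ is nef, because $3\Theta$ is very ample. So this class is positive on every non-exceptional curve. It has degree $a_j>0$ on $D_j$, and its square is $d>0$. By the Nakai–Moishezon criterion it is ample, and so is $\xi$.

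*Primitivity.* On a Kummer surface, the sum of the eight curves over a hyperplane of $2$-torsion points is divisible by $2$ in the Picard group. We have $\xi\cdot\frac12(C_1+\dots+C_8)=9$ and $\xi\cdot C_2=2$. So $\xi$ is primitive on every geometric fibre.

All these polarized families are defined on $\tilde{\mathcal X}$. Their restrictions to $X$ therefore have PGR, and extend away from the centre of the blow-up.

**There is no model over $\mathcal X$.** For both the abelian and the Kummer family, the relative canonical bundle is the pullback of $\tilde\lambda=\det(\operatorname{Lie}\mathcal A)^\vee$. This has degree $p-1$ on the exceptional curve.

Suppose $\mathcal Y\to\mathcal X$ were a smooth proper model of either family. Its fibres are geometrically integral, and its relative canonical bundle is trivial on the generic fibre. As $\mathcal X$ is regular, that bundle is the pullback of a line bundle $\lambda$ on $\mathcal X$.

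Two smooth proper models of a variety over a discrete valuation ring have the same module of global relative top forms. Indeed, the birational maps between them are defined outside codimension two, so forms pull back in both directions.

Apply this at each codimension one point of $\tilde{\mathcal X}$. The identification of $\tilde\lambda$ with $\lambda$ over $X$ then extends to an isomorphism between $\tilde\lambda$ and the pullback of $\lambda$. But that pullback has degree $0$ on the exceptional curve, and $p-1\neq0$. This contradiction proves Theorem 2. ∎

## References

* [Al] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014).
* [AM] M. Artin, B. Mazur, *Formal groups arising from algebraic varieties*, Ann. Sci. ÉNS 10 (1977).
* [Ar] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).
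* [AV] D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).
* [Be1] O. Benoist, *Séparation et propriété de Deligne–Mumford des champs de modules d'intersections complètes lisses*, arXiv:1111.1582.
* [Be2] O. Benoist, *Quelques espaces de modules d'intersections complètes lisses qui sont quasi-projectifs*, arXiv:1111.1589.
* [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Formal and rigid geometry IV: the reduced fibre theorem*, Invent. Math. 119 (1995).
* [BO] P. Berthelot, A. Ogus, *Notes on crystalline cohomology*, Princeton, 1978.
* [BS1] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022).
* [BS2] B. Bhatt, P. Scholze, *Prismatic F-crystals and crystalline Galois representations*, Camb. J. Math. 11 (2023).
* [BST] B. Bakker, A. Shankar, J. Tsimerman, *Integral canonical models of exceptional Shimura varieties*, preprint, 2024.
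* [Ce] K. Česnavičius, *Purity for the Brauer group*, Duke Math. J. 168 (2019).
* [CLO] B. Conrad, M. Lieblich, M. Olsson, *Nagata compactification for algebraic spaces*, J. Inst. Math. Jussieu 11 (2012).
* [CT] A. Cadoret, A. Tamagawa, *Rigidity properties of ramification and applications*, preprint.
* [DI] P. Deligne, L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).
* [DLMS] H. Du, T. Liu, Y. S. Moon, K. Shimizu, *Completed prismatic F-crystals and crystalline $\mathbb Z_p$-local systems*, Compos. Math. 160 (2024).
* [DM] O. Debarre, E. Macrì, *Complete curves in the moduli space of polarized K3 surfaces and hyper-Kähler manifolds*, arXiv:2108.00429.
* [FM] J.-M. Fontaine, W. Messing, *$p$-adic periods and $p$-adic étale cohomology*, Contemp. Math. 67 (1987).
* [Ga] F. Gatine, *Pointwise to global good reduction problems*, arXiv:2610.36291.
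* [GR] H. Guo, E. Reinecke, *A prismatic approach to crystalline local systems*, Invent. Math. 236 (2024).
* [GV] O. Gabber, A. Vasiu, *Purity for Barsotti–Tate groups in some mixed characteristic situations*, arXiv:1809.05141.
* [GY] H. Guo, Z. Yang, *Pointwise criteria of $p$-adic local systems*, arXiv:2409.19742.
* [HR] J. Hall, D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019).
* [Ka] N. Katz, *Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)*, Invent. Math. 18 (1972).
* [Ki] M. Kisin, *Crystalline representations and F-crystals*, Progr. Math. 253 (2006).
* [KS] M. Kerz, A. Schmidt, *On different notions of tameness in arithmetic geometry*, Math. Ann. 346 (2010).
* [MB] L. Moret-Bailly, *Familles de courbes et de variétés abéliennes sur $\mathbb P^1$, II*, Astérisque 86 (1981).
* [MM] T. Matsusaka, D. Mumford, *Two fundamental theorems on deformations of polarized varieties*, Amer. J. Math. 86 (1964).
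* [Ri] J. Rizov, *Moduli stacks of polarized K3 surfaces in mixed characteristic*, Serdica Math. J. 32 (2006).
* [VZ] A. Vasiu, T. Zink, *Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic*, Doc. Math. 15 (2010).
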